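\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\dvev}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}

\title{An exact nearest-neighbour correlation\\ of the one-dimensional Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the correlation between electrons of opposite spin on neighbouring
sites in the ground state of the half-filled Hubbard chain.
The result is a Bessel integral valid at every coupling.
It follows from an operator identity for two generalized currents,
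which also gives a finite-size formula for excited Bethe states.
\end{abstract}

\section{Introduction}

The Hubbard chain is the basic solvable model of interacting lattice electrons
\cite{LW,Book}. The Bethe ansatz provides its energy levels, and their derivatives
with respect to the coupling $U$ give the double occupancy and the kinetic energy.
At half filling the ground state energy per site and the double occupancy are
\begin{equation}\label{eq:ed}
\varepsilon=-4\int_0^\infty\frac{d\omega}{\omega}\,
\frac{J_0(\omega)J_1(\omega)}{1+e^{U\omega/2}},
\qquad
d=\frac{\partial\varepsilon}{\partial U}
=\frac12\int_0^\infty d\omega\,\frac{J_0(\omega)J_1(\omega)}{\cosh^2(U\omega/4)} .
\end{equation}

Correlations between different sites are much harder to obtain.
For the Heisenberg chain many of them are known in closed form, starting with
Takahashi's second-neighbour correlation \cite{Tak}; see also \cite{BK}.
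For the Hubbard chain there are results at long distance \cite{FK}
and at strong coupling \cite{Tak,OS}.
Computing its correlation functions at finite $U$ is a long-standing problem \cite{Book}.
To our knowledge no density correlation between distinct sites has been evaluated
exactly in the interacting half-filled ground state.

Here we evaluate the opposite-spin correlation at distance one.
Take the half-filled ground state on a ring of $L\equiv2\bmod4$ sites with unit hopping.
We prove that for every $U>0$
\begin{equation}\label{eq:main}
\boxed{\;
\lim_{L\to\infty}\vev{n_{x\up}n_{x+1,\dn}}
=\frac16-\frac d3-\frac{U(\varepsilon-Ud)}{24}
+\frac13\int_0^\infty\frac{d\omega}{\omega}\,\frac{J_1(\omega)^2}{\cosh^2(U\omega/4)}\;}
\end{equation}
This is equivalent to a formula for $\vev{S_x\cdot S_{x+1}-\eta_x\cdot\eta_{x+1}}$,
where $S$ is the spin and $\eta$ the pseudospin.
For that combination we also obtain a finite-size formula at any filling and magnetization.
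We do not determine the two terms separately, so the same-spin correlation remains open.

The derivation uses generalized currents. Their mean values were proposed in
generalized hydrodynamics \cite{CDY,BCDF} and expressed through the Gaudin matrix
in finite volume in \cite{BPP,Poz1,Poz2}. The general nested formula is stated as a
conjecture in \cite[eq.~(3.21)]{Review}, and we prove the Hubbard case directly.
The closest precedent for our method is \cite{FKPV}, where such mean values give
short-range correlations in Temperley--Lieb models.
The new ingredient is a combination of two Hubbard currents which reduces to two-site operators.

We also need the Bethe roots of the true ground state.
Lieb and Wu left this identification open \cite{LW2}. Goldbaum proved that real
solutions exist, and they describe the ground state provided the Bethe vector does
not vanish \cite{Gold}. We prove what is needed for long rings, so
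\eqref{eq:main} does not rest on this assumption.

Section~\ref{sec:cur} derives the mean values of currents, and
Section~\ref{sec:cor} relates them to the two-site correlation.
Section~\ref{sec:xxx} establishes estimates on Bethe roots for the Heisenberg chain.
In Section~\ref{sec:hub} we extend them to the Hubbard model and take the thermodynamic limit.

\section{Currents}\label{sec:cur}

Consider $N$ electrons on $\Z$ or on a ring of $L$ sites, with
\begin{gather}
H=\sum_x\Bigl(\kappa_x+\frac U4\Pi_x\Bigr),\\
\kappa_x=-\sum_\sigma\bigl(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\bigr),\qquad
\Pi_x=(1-2n_{x\up})(1-2n_{x\dn}).\nonumber
\end{gather}
All local operators to be summed over $\Z$ conserve the particle number.
In such sums we subtract their value in the empty state.
On a ring, $L$ is assumed to exceed a constant fixed by the ranges of the operators involved.
No relation between $L$ and $N$ is required.

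\subsection{Bethe states}

We recall the nested Bethe ansatz \cite{LW}, \cite[Ch.~3]{Book}.
Given momenta $k_j$ and a vector $\phi\in(\mathbb C^2)^{\otimes N}$,
a \emph{Bethe function} is
\begin{equation}\label{eq:F}
F(n)=\sum_{P\in S_N}A_P\,e^{i\sum_jk_{Pj}n_j},\qquad
A_{\rm id}=\phi,\qquad
A_{P(j,j+1)}=-\frac{u\,\mathcal P_{j,j+1}+iU/2}{u+iU/2}\,A_P .
\end{equation}
Here $u=\sin k_{Pj}-\sin k_{P(j+1)}$, and $\mathcal P$ permutes spins.
We regard $F$ as a function on all of $\Z^N$.
The operator $f(T_j)$ multiplies the term $P$ by $f(k_{Pj})$.
For a trigonometric polynomial $f$ it is a finite difference operator in $n_j$.

Any spin-valued function defines a formal state
\begin{equation}
\iota F=\sum_{n_1\le\dots\le n_N}\sum_\sigma 2^{-m(n)}F_\sigma(n)\,
c^\dagger_{n_1\sigma_1}\cdots c^\dagger_{n_N\sigma_N}|0\rangle ,
\end{equation}
where $m(n)$ counts doubly occupied sites.
For a Bethe function it is an eigenvector of $H$ on $\Z$,
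with eigenvalue $\sum_j(-2\cos k_j-U/2)$.

\paragraph{Periodicity.}
Put $g=4/U$, $y_j=g\sin k_j$ and $\theta_n(\lambda)=2\arctan(\lambda/n)$.
The Lieb--Wu equations for $M$ down spins are
\begin{align}
Lk_j+\sum_a\theta_1(y_j-\lambda_a)&=2\pi I_j,\label{eq:LW1}\\
\sum_j\theta_1(\lambda_a-y_j)-\sum_b\theta_2(\lambda_a-\lambda_b)&=2\pi I'_a,\label{eq:LW2}
\end{align}
with $I_j\in\Z+M/2$ and $I'_a\in\Z+(N-M+1)/2$.
We consider regular solutions: the $\lambda_a$ are distinct, $y_j-\lambda_a\neq\pm i$,
and no difference $y_j-y_l$ or $\lambda_a-\lambda_b$ equals $\pm2i$.
The \emph{Gaudin matrix} $G$ is the Jacobian of the left-hand sides with respect to $(k,\lambda)$.

Let $\phi$ be the XXX Bethe vector with inhomogeneities $y_j$ and roots $\lambda_a$.
Define the cyclic shift
\begin{equation}
(\mathcal CF)_{\sigma_1\dots\sigma_N}(n)
=(-1)^{N-1}F_{\sigma_2\dots\sigma_N\sigma_1}(n_2,\dots,n_N,n_1+L).
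\end{equation}
If \eqref{eq:LW2} holds, then
\begin{equation}\label{eq:cyc}
\mathcal CF=\mathsf a(T_1)F,\qquad
\mathsf a(k)=e^{ikL}\prod_a\frac{g\sin k-\lambda_a-i}{g\sin k-\lambda_a+i}.
\end{equation}
Thus \eqref{eq:LW1} gives $\mathcal CF=F$.
In that case we restrict $\iota F$ to a \emph{window} of $L$ consecutive integers.
This gives a state $\Psi$ on the ring which does not depend on the window.

\subsection{Charges}

\paragraph{Local rules.}
A \emph{local rule} $f_x$ of range $\ell$ assigns to each configuration $n$ a finite
difference operator $f_{x,n}$ with matrix coefficients.
This operator acts only on the coordinates and spins of the particles within
distance $\ell$ of $x$. It depends only on their positions relative to $x$,
and it vanishes if there are none.
We write $f_xF$ for the state obtained by applying $\iota$ to $n\mapsto(f_{x,n}F)(n)$.
For a local operator $O_x$, the map $F\mapsto O_x\iota F$ is such a rule.
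So is $\sum_{j:\,n_j=x}h(T_j)$ for a trigonometric polynomial $h$.

Suppose that $\sum_{x\in\Z}f_xF=0$ for all Bethe functions, with any $N$.
We claim that there is a local rule $\rho_x$ such that, on Bethe functions,
\begin{equation}\label{eq:exact}
\sum_{y<x}f_y=\rho_x,\qquad\text{and hence}\qquad f_x=\rho_{x+1}-\rho_x .
\end{equation}

Observe first that if the coordinates and spins outside a consecutive block of labels
are frozen, \eqref{eq:F} becomes a linear combination of Bethe functions of that block.
The sum $\sum_{y<x}f_y$ does not involve the particles at positions $\ge x+\ell$.
Freeze them and apply the hypothesis to the remaining ones.
This replaces the sum by $-\sum_{y\ge x}f_y$, evaluated as if the frozen particles were absent.
The new expression involves only particles in $[x-\ell,x+\ell)$, and we take it as $\rho_x$.

Summing \eqref{eq:exact} around the ring shows that $\sum_xf_x$ also annihilates
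periodic Bethe functions there. By differentiation, \eqref{eq:exact} holds
as well for derivatives of Bethe functions with respect to $k$ and $\phi$.

\paragraph{Eigenvalues.}
A \emph{charge} is a translation invariant sum $Q=\sum_xq_x$ of Hermitian finite-range
densities which commutes with $H$, the particle number and the total spin.
Let $h(k)$ be its one-particle eigenvalue. Then on $\Z$
\begin{equation}\label{eq:eig}
Q\,\iota F=\sum_jh(k_j)\,\iota F .
\end{equation}

To prove this, let $X_k$ be the difference of the two sides, for real $k$ and fixed $\phi$.
It is an eigenvector of $H$ with eigenvalue $E(k)=\sum_j(-2\cos k_j-U/2)$.
It vanishes on configurations in which all gaps exceed a fixed constant.
Its amplitudes are sums of plane waves $e^{i\sum k_{Pj}n_j}$
whose coefficients are smooth in $k$, uniformly in $n$.

Take a smooth function $w(k)$ of small support, on which the velocities $2\sin k_j$
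are distinct, and put $\xi_t=\int dk\,w(k)e^{-iE(k)t}X_k$.
Every contributing configuration has a bounded gap.
Hence the gradient of the phase is at least a constant times $t+|n|$ for large $t$.
Integration by parts shows that $\xi_t$ is square summable and that $\|\xi_t\|\to0$.
Since $\xi_t=e^{-iHt}\xi_0$, we have $\xi_0=0$.
So $X_k=0$ for generic real $k$, and \eqref{eq:eig} follows by analyticity.

Write $h_x=\sum_{j:\,n_j=x}h(T_j)$. By \eqref{eq:exact} we obtain
\begin{equation}\label{eq:qloc}
q_x\iota F=(h_x+\rho_{x+1}-\rho_x)F .
\end{equation}
In particular $\Psi$ is an eigenvector of $Q$ on the ring.

\subsection{Mean values}

Let $Q_\alpha$ and $Q_\beta$ be commuting charges.
The current of $Q_\alpha$ under the flow of $Q_\beta$ is the local operator
\begin{equation}\label{eq:j}
j^{\alpha\beta}_x=i\Bigl[Q_\beta,\sum_{y\ge x}q_{\alpha,y}\Bigr],
\qquad
\sum_xj^{\alpha\beta}_x=i[Q_\beta,B_\alpha],
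\qquad B_\alpha=\sum_xx\,q_{\alpha,x}.
\end{equation}
We show that for a regular solution with $\Psi\ne0$ and $G$ invertible,
\begin{equation}\label{eq:mean}
\vev{j^{\alpha\beta}_x}=\sum_{j,l=1}^Nh'_\beta(k_j)\,(G^{-1})_{jl}\,h_\alpha(k_l).
\end{equation}
As in \cite{Poz1}, the idea is to twist the Bethe equations by $Q_\alpha$.

\paragraph{Twisted state.}
Add $\tau h_\alpha(k_j)$ to the right-hand side of \eqref{eq:LW1}.
The solution extends to small $\tau$, and a dot denotes the derivative at $\tau=0$.
With $E_\beta=\sum_jh_\beta(k_j)$, the right-hand side of \eqref{eq:mean} is $\dot E_\beta$.
From \eqref{eq:cyc} we get $\mathcal C\dot F=\dot F+ih_\alpha(T_1)F$.

To a configuration $n$ in a window we attach the function
\begin{equation}\label{eq:Phi}
\Phi_n=\dot F-i\sum_j\lfloor n_j/L\rfloor\,h_\alpha(T_j)F+i\rho^\alpha_{0,n}F .
\end{equation}
The rule $\rho^\alpha$ from \eqref{eq:qloc} is placed at the multiple of $L$ in the window.
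We only use windows whose ends are away from the rules being applied.
By the formula for $\mathcal C\dot F$, a change of window transforms $\Phi_n$ by the
corresponding power of $\mathcal C$. Hence $n\mapsto\Phi_n(n)$ defines a state $\Xi$ on the ring.

On the line we use the same definition with $\lfloor n_j/L\rfloor$ replaced by $-1$
for $n_j<0$ and by $0$ otherwise. By \eqref{eq:qloc} the resulting state is
\begin{equation}\label{eq:Xiline}
\Xi=\iota\dot F+i\sum_{y<0}q_{\alpha,y}\,\iota F .
\end{equation}
The two definitions agree in a window centred at $0$.

\paragraph{Comparison with the line.}
In both geometries define
\begin{equation}
D_z=q_{\beta,z}\,\Xi-\iota\Bigl[n\mapsto
\bigl((h^\beta_{z,n}+\rho^\beta_{z+1,n}-\rho^\beta_{z,n})\Phi_n\bigr)(n)\Bigr].
\end{equation}
The $\rho^\beta$ terms cancel in the sum over $z$.
Moreover $\sum_jh_\beta(T_j)\Phi_n=E_\beta\Phi_n+\dot E_\beta F$. Therefore
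\begin{equation}\label{eq:sumD}
\sum_zD_z=(Q_\beta-E_\beta)\,\Xi-\dot E_\beta\,\iota F .
\end{equation}

Suppose $z$ is farther from the origin than a fixed constant.
Then moving the particles near $z$ within the support of $q_{\beta,z}$ does not change the function $\Phi_n$.
The sum in \eqref{eq:Phi} is symmetric in these particles.
So, as a function of their coordinates, $\Phi_n$ is a combination of Bethe functions
and their derivatives, and $D_z=0$ by \eqref{eq:qloc}.

The remaining $D_z$ are the same on the ring and on the line, in a window centred at $0$.
On the line, \eqref{eq:eig} and \eqref{eq:Xiline} show that \eqref{eq:sumD} equals
$-j_0^{\alpha\beta}\iota F$. Consequently, on the ring,
\begin{equation}
(Q_\beta-E_\beta)\,\Xi=(\dot E_\beta-j^{\alpha\beta}_0)\,\Psi .
\end{equation}
Taking the inner product with $\Psi$ proves \eqref{eq:mean}.

\section{Correlations}\label{sec:cor}

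We now apply this to $Q_2=H$ and to Shastry's charge $Q_3$ \cite{Sha}.
Put $b_{x\sigma}=i^xc_{x\sigma}$. The pseudospin is generated by
$\eta^+_x=b^\dagger_{x\up}b^\dagger_{x\dn}$, $\eta^-_x=(\eta^+_x)^\dagger$ and
$\eta^z_x=\frac12(n_{x\up}+n_{x\dn}-1)$. We are interested in
\begin{equation}
C_x=S_x\cdot S_{x+1}-\eta_x\cdot\eta_{x+1}.
\end{equation}
In this section we compute on $\Z$ and modulo constants.
The constant is fixed at the end by the empty state.

\subsection{Generators}

\paragraph{Majorana operators.}
Let $\psi^1=b_\up+b_\up^\dagger$ and $\psi^2=i(b^\dagger_\up-b_\up)$,
and define $\psi^3,\psi^4$ in the same way from $b_\dn$.
Then $\psi^1\psi^2\psi^3\psi^4=-\Pi$. The quadratic operators that we need are
\begin{equation}
t_r=\sum_{x,\sigma}\bigl(ib^\dagger_{x\sigma}b_{x+r,\sigma}+\text{h.c.}\bigr),\qquad
\tilde t_r=\sum_{x,\sigma}\bigl(x+\tfrac r2\bigr)\bigl(ib^\dagger_{x\sigma}b_{x+r,\sigma}+\text{h.c.}\bigr).
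\end{equation}
In particular $t_1=\sum_x\kappa_x$. They act by
\begin{equation}\label{eq:act}
i[t_r,\psi_y]=\psi_{y+r}-\psi_{y-r},\qquad
i[\tilde t_r,\psi_y]=(y+\tfrac r2)\psi_{y+r}-(y-\tfrac r2)\psi_{y-r}.
\end{equation}

Quartic operators are labelled by Laurent polynomials in four variables, through
\begin{equation}
V[z_1^{a_1}z_2^{a_2}z_3^{a_3}z_4^{a_4}]
=-\tfrac14\sum_x\psi^1_{x+a_1}\psi^2_{x+a_2}\psi^3_{x+a_3}\psi^4_{x+a_4}
\end{equation}
and linearity. We write $\tilde V[f]$ for the same sum with an extra factor $x$.
Symmetric polynomials give $SO(4)$ invariant operators.

Let $e_m$ and $\bar e_m$ be the elementary symmetric polynomials in the $z_i$ and in the $z_i^{-1}$,
and put
\begin{equation}
P_r=\sum_i(z_i^r+z_i^{-r}),\qquad\Delta_r=\sum_i(z_i^r-z_i^{-r}).
\end{equation}
Shifting $x$ and using \eqref{eq:act}, we find
\begin{align}
V[e_4f]&=V[f],\qquad\quad\ \ \tilde V[e_4f]=\tilde V[f]-V[f],\nonumber\\
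i[t_r,V[f]]&=V[\Delta_rf],\qquad i[t_r,\tilde V[f]]=\tilde V[\Delta_rf],\label{eq:rules}\\
i[\tilde t_r,V[f]]&=\tilde V[\Delta_rf]
+V\Bigl[\sum_i(z_i^r-z_i^{-r})z_i\partial_if+\tfrac r2P_rf\Bigr].\nonumber
\end{align}
We shall also use the polynomial identities
\begin{equation}\label{eq:poly}
\Delta_1P_1-\Delta_2=2(e_4-1)\bar e_2,\qquad
P_1^2+\Delta_1^2=2P_2+4e_2+4\bar e_2 .
\end{equation}
Since $e_2=e_4\bar e_2$, the first one gives $V[\Delta_1P_1-\Delta_2]=0$ and
$\tilde V[\Delta_1P_1-\Delta_2]=-2V[e_2]$.

\paragraph{Two-site operators.}
The hopping $\kappa_x$ anticommutes with $\Pi_x$ and $\Pi_{x+1}$.
Evaluating $i[\kappa_x,\Pi_x]$ and $i[\kappa_x,\Pi_{x+1}]$ in this way and by \eqref{eq:act}, we get
\begin{equation}
V[P_1]=\sum_xv_x,\quad v_x=-\tfrac i2(\Pi_x-\Pi_{x+1})\kappa_x,\qquad
V[\Delta_1]=-\tfrac i2\sum_x(\Pi_x+\Pi_{x+1})\kappa_x .
\end{equation}
Put $A=\sum_x\Pi_x\Pi_{x+1}\kappa_x$. The same anticommutation gives
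\begin{equation}\label{eq:two}
[V[1],v_x]=0,\qquad
i[V[P_1],\tilde V[1]]=\tfrac14(t_1-A),\qquad
i[V[1],V[\Delta_1]]=\tfrac12(t_1+A).
\end{equation}

Finally, the density of $V[e_2]$ is $SO(4)$ invariant and quadratic in the $\psi$ of each of two adjacent sites.
It is therefore a combination of $S_x\cdot S_{x+1}$ and $\eta_x\cdot\eta_{x+1}$.
Its terms $z_1z_2+z_3z_4$ equal $2(\eta^z_x\eta^z_{x+1}-S^z_xS^z_{x+1})$. Hence
\begin{equation}\label{eq:e2}
V[e_2]=-2\sum_xC_x .
\end{equation}

\subsection{Relations}

\paragraph{Charges and boosts.}
The two charges are
\begin{equation}
Q_2=H=t_1+UV[1],\qquad Q_3=t_2+UV[P_1].
\end{equation}
They commute by \eqref{eq:rules}--\eqref{eq:two}. Their one-particle eigenvalues are
\begin{equation}\label{eq:h}
h_2(k)=-2\cos k-\tfrac U2,\qquad h_3(k)=2\sin2k+2U\sin k .
\end{equation}
We centre each term of the densities on its support,
sharing a bond term equally between its two sites. Then
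\begin{equation}
B_2=\tilde t_1+U\tilde V[1],\qquad
B_3=\tilde t_2+U\sum_x(x+\tfrac12)v_x=\tilde t_2+U\tilde V[P_1]+\tfrac U2V[\Delta_1].
\end{equation}

\paragraph{Cancellation.}
From \eqref{eq:act} we have $i[t_1,\tilde t_2]=-t_3-t_1$ and $i[t_2,\tilde t_1]=-2t_3+2t_1$.
The rules above now give the total currents
\begin{align}
i[H,B_3]&=-t_3-t_1+UV[\tfrac12\Delta_1^2-P_2-2e_2],\\
i[Q_3,B_2]&=-2t_3+2t_1+UV[2e_2-P_2+8-\tfrac12P_1^2]+\tfrac{U^2}4(t_1-A)\nonumber\\
&=-2t_3+2t_1+UV[\tfrac12\Delta_1^2-2P_2-2e_2+8]+\tfrac{U^2}4(t_1-A).
\end{align}
We also have
\begin{equation}
i[H,V[\Delta_1]]=V[\Delta_1^2]+\tfrac U2(t_1+A).
\end{equation}
In the following combination the terms $t_3$, $V[P_2]$, $V[\Delta_1^2]$ and $A$ all cancel:
\begin{equation}\label{eq:key}
2i[H,B_3]-i[Q_3,B_2]-\tfrac{iU}2[H,V[\Delta_1]]
=-\bigl(4+\tfrac{U^2}2\bigr)t_1-8UV[1]-2UV[e_2].
\end{equation}

\paragraph{Finite-size formula.}
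By \eqref{eq:j}, equation \eqref{eq:key} relates sums of local operators.
By \eqref{eq:exact} it remains valid on Bethe states of the ring.
The commutator with $H$ has zero mean there.
In the empty state $C_x=-\frac14$ and $\Pi_x=1$, while the currents and $\kappa_x$ vanish.
With \eqref{eq:e2} we conclude that
\begin{equation}\label{eq:finite}
\vev{C_x}=-\frac14+\frac{2\vev{j^{32}_x}-\vev{j^{23}_x}}{4U}
+\Bigl(\frac1U+\frac U8\Bigr)\vev{\kappa_x}+\frac{\vev{\Pi_x}-1}2 .
\end{equation}
The currents are given by \eqref{eq:mean} and \eqref{eq:h}.
The last two mean values follow from the energy and its $U$-derivative.
Thus \eqref{eq:finite} determines $\vev{C_x}$ from the Bethe roots
in every non-zero regular Bethe state with invertible Gaudin matrix.

\section{The Heisenberg spin chain}\label{sec:xxx}

To apply \eqref{eq:finite} to the ground state we need its roots
and a bound on the inverse Gaudin matrix.
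We first treat the spin equations \eqref{eq:LW2}.
From now on $N=L=2M$ with $M$ odd, and $I'_a=a-(M+1)/2$.

Following Yang and Yang \cite{YY}, we start from the free chain and vary the
anisotropy $\cos\gamma$, where $0\le\gamma\le\pi/2$. In this section
\begin{equation}
\theta_n(\lambda)=2\arctan\bigl(\cot(n\gamma/2)\tanh(\gamma\lambda/2)\bigr),
\qquad K_n=\theta_n'/2\pi ,
\end{equation}
which reduces to the previous definition at $\gamma=0$.
We fix $g_0>0$ and allow any real inhomogeneities with $|y_j|\le g_0$.
Constants may depend on $g_0$, and $L$ is large in terms of $g_0$ only.

\paragraph{Counting function.}
Let $\lambda_1<\dots<\lambda_M$ solve \eqref{eq:LW2}. Define
\begin{equation}
Z(\lambda)=\sum_j\theta_1(\lambda-y_j)-\sum_b\theta_2(\lambda-\lambda_b),\qquad
Y(\lambda)=Z(\lambda)-\pi\sum_b\sgn(\lambda-\lambda_b).
\end{equation}
The equations say that $Y(\lambda_a\pm0)=\mp\pi$.

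The Fourier transform of $K_n$ is
$\sinh((\pi/\gamma-n)\omega)/\sinh(\pi\omega/\gamma)\ge0$, or $e^{-n|\omega|}$ at $\gamma=0$.
As convolution operators we therefore have
\begin{equation}
(1+K_2)^{-1}K_1=s,\qquad s(\lambda)=\tfrac14\sech(\pi\lambda/2),\qquad
R:=(1+K_2)^{-1}K_2=s*\mu .
\end{equation}
Here $\mu$ has Fourier transform $\sinh((\pi/\gamma-2)\omega)/\sinh((\pi/\gamma-1)\omega)$.
It is a non-negative kernel of the same type as $K_1$, of mass at most one.
At $\gamma=0$ it equals $K_1$. Consequently
\begin{equation}\label{eq:Rnorm}
\|R\|_1\le\|s\|_1=\tfrac12,\qquad\|R'\|_1\le\|s'\|_1=\tfrac12,\qquad\|R''\|_1\le\|s''\|_1 .
\end{equation}
Since $\theta_n=\pi K_n*\sgn$, the definition of $Z$ reads
$Z=\sum_j\theta_1(\cdot-y_j)-K_2*(Z-Y)$.
Inverting $1+K_2$ gives an equation of Destri--de Vega type \cite{DdV},
\begin{equation}\label{eq:DdV}
Z=Z_0+R*Y,\qquad Z_0(\lambda)=\sum_j\gd\bigl(\tfrac\pi2(\lambda-y_j)\bigr),
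\end{equation}
where $\gd x=\int_0^x\sech t\,dt$. Note that $Z_0(\pm\infty)=\pm\pi M$.

\paragraph{A priori bound.}
Put $\chi=\pi M-|Z_0|$, and let $\mathcal I$ be the compact interval on which $\chi\ge0.4\pi$.
We claim that $\|Y\|_\infty\le1.05\pi$ implies
\begin{equation}\label{eq:apriori}
\|Y\|_\infty\le\pi,\qquad\lambda_a\in\mathcal I\ \text{ for all }a,\qquad
Z'\ge\tfrac18Z_0'\ge\tfrac15\ \text{ on }\mathcal I .
\end{equation}

First we show that $Z_0'\ge\min(10,\frac32\chi)$.
The summands of $Z_0'$ are comparable up to a factor $e^{\pi g_0}$.
If $Z_0'(\lambda)\le10$, each of them is $O(1/L)$, so $\lambda$ lies far to one side of all the $y_j$.
Then $\chi=\sum_j\chi_j$ with $\chi_j=\frac\pi2-|\gd(\frac\pi2(\lambda-y_j))|=O(1/L)$, and
$Z_0'=\frac\pi2\sum_j\sin\chi_j\ge\frac32\chi$.

By \eqref{eq:Rnorm}, both $R*Y$ and its derivative are bounded by $0.525\pi$.
On $\mathcal I$ we have $Z_0'\ge0.6\pi$, which gives the last statement of \eqref{eq:apriori}.
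At a root $|Z|\le\pi(M-1)$, so $\chi\ge0.475\pi$ and the root lies in $\mathcal I$.

As $Z$ increases on $\mathcal I$, we have $|Y|\le\pi$ between consecutive roots.
To the right of $\lambda_M$ we have $Y=Z_0-\pi M+R*Y\le0.525\pi$.
There $Y\ge-\pi$ inside $\mathcal I$ by monotonicity, and $Y\ge-0.925\pi$ outside $\mathcal I$.
The region to the left of $\lambda_1$ is treated in the same way. This proves \eqref{eq:apriori}.

\paragraph{Continuation.}
The Jacobian of \eqref{eq:LW2} at fixed $y_j$ is the symmetric matrix
\begin{equation}\label{eq:W0}
W^0_{ab}=\delta_{ab}Z'(\lambda_a)+2\pi K_2(\lambda_a-\lambda_b).
\end{equation}
The kernel $K_2$ is positive semidefinite, so \eqref{eq:apriori} gives $W^0\ge\frac15$.

Set $y_j=0$. At $\gamma=\pi/2$ we have $\theta_2=0$ and $Z=Z_0$.
There is a unique solution, and it has $\|Y\|_\infty=\pi$.
Along a continuous family of solutions $\|Y\|_\infty$ varies continuously,
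so by \eqref{eq:apriori} it cannot exceed $\pi$.
The roots stay in a compact set. They cannot collide, because $Z$ takes different values at them.
The implicit function theorem therefore continues the solution analytically to all of $0\le\gamma\le\pi/2$.

\paragraph{Ground state.}
The lowest eigenvalue of the antiferromagnetic XXZ chain with $M$ down spins is simple
by the Perron--Frobenius theorem. It is thus analytic in $\gamma$.
At $\gamma=\pi/2$ our Bethe vector is the free-fermion ground state,
so the Bethe energy is the lowest eigenvalue for $\gamma$ near $\pi/2$.
By analyticity the two agree down to $\gamma=0$.
This way of identifying an eigenvalue is also used in \cite{DC}.

At $\gamma=0$ the squared norm of a Bethe vector with distinct real roots
is a non-zero multiple of $\det W^0$ \cite{Kor}.
Our vector is therefore non-zero, and it is the ground state $\phi_0$ of the Heisenberg antiferromagnet.

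\section{The Hubbard model}\label{sec:hub}

We return to $\gamma=0$, where $R=K_1*s$. We take $I_j=j-(L+1)/2$
and increase $g=4/U$ from $0$ to $g_0$.

\subsection{The ground state}

\paragraph{Momentum density.}
Define
\begin{equation}
R_U(u)=gR(gu)=\int\frac{d\omega}{2\pi}\,\frac{e^{i\omega u}}{1+e^{U|\omega|/2}},\qquad
p(k)=1+\cos k\int_{-\pi}^\pi dk'\,R_U(\sin k-\sin k').
\end{equation}
Then $p/2\pi$ is the Lieb--Wu density, whose positivity is shown in \cite{LW2}.
Strict positivity can also be read off from the following identity, valid for $|u|<1$:
\begin{align}
&\frac1{\sqrt{1-u^2}}-\int_{-\pi}^\pi dk'\,R_U(u-\sin k')
=\int_0^\infty d\omega\,J_0(\omega)\cos(\omega u)\tanh\frac{U\omega}4\nonumber\\
&\qquad=\frac2U\int_1^\infty\frac{dt}{\sqrt{t^2-1}}\sum_\pm\frac1{\sinh(2\pi(t\pm u)/U)}>0 .
\end{align}
The second step uses $J_0(\omega)=\frac2\pi\int_1^\infty dt\,\sin(\omega t)/\sqrt{t^2-1}$
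and the Abel-summed sine transform of $\tanh$.
By continuity, $p\ge p_0>0$ for all $k$ and all $0\le g\le g_0$.

\paragraph{Continuation.}
Introduce the second counting function
\begin{equation}
z(k)=k+\frac1L\sum_a\theta_1(g\sin k-\lambda_a).
\end{equation}
Its derivatives are bounded uniformly in $L$.
Suppose that a real solution satisfies
\begin{equation}\label{eq:boot}
\|Y\|_\infty\le1.05\pi,\qquad z'\ge p_0/2 .
\end{equation}
Then $z$ is a diffeomorphism of the circle, and the $k_j$ are equally spaced in $z$.
For smooth periodic $f$ the trapezoidal rule gives
\begin{equation}\label{eq:quad}
\sum_j\frac{f(k_j)}{Lz'(k_j)}=\int_{-\pi}^\pi\frac{dk}{2\pi}\,f(k)+O(L^{-3}),
\end{equation}
uniformly in $f$ if its first three derivatives are bounded.

Now $z'-1$ is $\cos k$ times a function of $\sin k$, and every such product has integral zero.
Hence the average of a smooth function of $\sin k_j$ equals its uniform average over $k$, up to $O(L^{-3})$.
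Furthermore, \eqref{eq:DdV} gives
\begin{equation}
\sum_a\theta_1'(y-\lambda_a)=\bigl(K_1*(Z-Y)\bigr)'(y)=2\pi\sum_jR(y-y_j)+O(1).
\end{equation}
Together these facts yield
\begin{equation}\label{eq:zp}
z'=p+O(1/L).
\end{equation}
For large $L$, \eqref{eq:apriori} and \eqref{eq:zp} improve both bounds in \eqref{eq:boot} strictly.

The $k$-block of $G$ is diagonal, with entries $Lz'(k_j)>0$. Its Schur complement is
\begin{equation}\label{eq:W}
W_{ab}=W^0_{ab}-\sum_j\frac{g\cos k_j\,\theta_1'(y_j-\lambda_a)\,\theta_1'(y_j-\lambda_b)}{Lz'(k_j)} .
\end{equation}
By \eqref{eq:quad} the sum is $O(L^{-3})$, as the corresponding integral vanishes.
Thus $\|W-W^0\|=O(L^{-2})$ and $W\ge\frac16$. In particular $G$ is invertible.

At $g=0$ we have the solution of Section~\ref{sec:xxx}, with $z'=1$.
The same continuity argument extends it analytically to $0\le g\le g_0$,
and all the estimates above hold throughout.

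\paragraph{Identification.}
By Lieb's theorems \cite{Lieb}, the half-filled ground state is unique for $U>0$.
It is a singlet of both spin and pseudospin; the latter statement is the theorem for the attractive model
after a particle-hole transformation.
As $U\to\infty$ the ground state tends to the singly occupied state with spin wave function $\phi_0$,
by second-order degenerate perturbation theory.

As $g\to0$, the function \eqref{eq:F} tends to $\det(e^{ik_jn_l})\,\phi_0$, with momenta spaced by $2\pi/L$.
This is a non-zero multiple of the same state.
For small $g$ the Bethe vector is thus an eigenvector which is not orthogonal to the ground state,
and so it is the ground state.

Hence \eqref{eq:finite}, with the currents given by \eqref{eq:mean},
holds in the ground state for small $g$. So does the Bethe formula for the energy.
Both sides of these relations are analytic in $g\in(0,g_0]$,
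because the ground state is simple and $G$ is invertible.
They therefore hold on the whole interval. Since $g_0$ is arbitrary, any $U>0$ is covered for large $L$.

\subsection{Thermodynamic limit}

\paragraph{Currents.}
We show that
\begin{equation}\label{eq:limit}
\vev{j^{\alpha\beta}_x}=\int\frac{dk}{2\pi}\,h_\alpha h_\beta'
+\int\frac{dk\,dk'}{2\pi}\,R_U(\sin k-\sin k')\cos k\,h_\alpha(k)\,h_\beta'(k')+O(1/L).
\end{equation}
Eliminating the $k$-block from \eqref{eq:mean} gives
\begin{equation}\label{eq:schur}
\vev{j^{\alpha\beta}_x}=\sum_j\frac{h_\alpha(k_j)h'_\beta(k_j)}{Lz'(k_j)}+\vec B\cdot W^{-1}\vec A .
\end{equation}
By \eqref{eq:quad}, the first term produces the first integral in \eqref{eq:limit}.
Also by \eqref{eq:quad}, the components of $\vec A$ and $\vec B$ are, up to $O(L^{-3})$,
the values at $\lambda_a$ of
\begin{align}
\mathcal A(\lambda)&=\int dk\,g\cos k\,h_\alpha(k)\,K_1(\lambda-g\sin k),\nonumber\\
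\mathcal B(\lambda)&=\int dk\,h'_\beta(k)\,K_1(\lambda-g\sin k).
\end{align}
Let $\mathcal A_s$ and $\mathcal B_s$ be the same integrals with $s$ in place of $K_1$.
Then $(1+K_2)\mathcal A_s=\mathcal A$ and $(1+K_2)\mathcal B_s=\mathcal B$.
The functions $\mathcal A_s$, $\mathcal B_s$ and their derivatives are $O(Z_0'/L)$.

We need a summation formula for the spin roots.
Suppose $|f|+|f'|\le wZ_0'/L$, where $w$ is bounded and integrable. Then
\begin{equation}\label{eq:quad2}
2\pi\sum_b\frac{f(\lambda_b)}{Z'(\lambda_b)}=\int f\,d\lambda+O(1/L),
\end{equation}
with a constant controlled by $\|w\|_\infty+\|w\|_1$.
Indeed, the integral of $|f|$ outside $\mathcal I$ is at most $0.8\pi\|w\|_\infty/L$.
On $\mathcal I$ the error is $\int(f/Z')\,dY$.
There $Z''=O(Z_0')$ by \eqref{eq:Rnorm} and \eqref{eq:DdV},
so $f/Z'$ and its derivative are $O(w/L)$ by \eqref{eq:apriori}.
Integration by parts and $|Y|\le\pi$ complete the estimate.

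Define vectors with components $a_b=\mathcal A_s(\lambda_b)/Z'(\lambda_b)$ and
$a'_b=\mathcal B_s(\lambda_b)/Z'(\lambda_b)$. These components are $O(1/L)$.
From \eqref{eq:W0} and \eqref{eq:quad2} we get
\begin{equation}
W\vec a=\vec A+\vec r,\qquad W\vec a\,'=\vec B+\vec r\,',\qquad r_b,\,r'_b=O(1/L).
\end{equation}
As $W$ is symmetric,
\begin{equation}
\vec B\cdot W^{-1}\vec A=\vec B\cdot\vec a-\vec a\,'\cdot\vec r+\vec r\,'\cdot W^{-1}\vec r .
\end{equation}
The last two terms are $O(1/L)$, since there are $L/2$ components and $\|W^{-1}\|\le6$.
By \eqref{eq:quad2} the first term is $\frac1{2\pi}\int\mathcal B\mathcal A_s\,d\lambda+O(1/L)$.
With $K_1*s=R$ this proves \eqref{eq:limit}.

\paragraph{Evaluation.}
Write $u=\sin k$, $u'=\sin k'$ and
\begin{equation}
\dvev{f}=\int\frac{dk\,dk'}{2\pi}\,R_U(u-u')\,f(u,u').
\end{equation}
Equations \eqref{eq:quad} and \eqref{eq:zp} give
\begin{equation}
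-\frac2L\sum_j\cos k_j\;\longrightarrow\;-2\dvev{1-u^2}=\varepsilon .
\end{equation}
The ground state energy is concave in $U$, so its derivative converges as well. Thus
\begin{equation}\label{eq:kp}
\vev{\kappa_x}\to\varepsilon-Ud,\qquad\vev{\Pi_x}\to4d-1 .
\end{equation}

We insert \eqref{eq:h} into \eqref{eq:limit}.
In the double integral, terms odd in $\cos k$ or $\cos k'$ drop out, and we obtain
\begin{equation}
\vev{j^{32}_x}\to2U+8\dvev{(1-u^2)uu'},\qquad
\vev{j^{23}_x}\to-2U-8\dvev{(1-u^2)(1-2u'^2)} .
\end{equation}
Therefore
\begin{equation}\label{eq:comb}
2\vev{j^{32}_x}-\vev{j^{23}_x}\to6U-4\varepsilon+16\dvev{(1-u^2)u'(u-u')} .
\end{equation}
The average of $(1-u^2)e^{i\omega u}$ over $k$ is $J_1(\omega)/\omega$,
and that of $u'e^{-i\omega u'}$ over $k'$ is $-iJ_1(\omega)$.
The factor $u-u'$ acts as $-i\partial_\omega$. Hence
\begin{gather}
\dvev{(1-u^2)u'(u-u')}
=-2\int_0^\infty\frac{d\omega}{1+e^{U\omega/2}}\,\partial_\omega\frac{J_1(\omega)^2}\omega
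=-\frac U4\,\mathcal K,\\
\mathcal K=\int_0^\infty\frac{d\omega}\omega\,\frac{J_1(\omega)^2}{\cosh^2(U\omega/4)} .\nonumber
\end{gather}
Substituting \eqref{eq:kp} and \eqref{eq:comb} into \eqref{eq:finite}, we arrive at
\begin{equation}\label{eq:C}
\lim_{L\to\infty}\vev{S_x\cdot S_{x+1}-\eta_x\cdot\eta_{x+1}}
=\frac14+d+\frac U8(\varepsilon-Ud)-\mathcal K .
\end{equation}

Finally, $n_\up-\frac12=\eta^z+S^z$ and $n_\dn-\frac12=\eta^z-S^z$.
In a singlet of spin and pseudospin this gives
$\vev{n_{x\up}n_{x+1,\dn}}=\frac14-\frac13\vev{C_x}$, and \eqref{eq:main} is proved.

The transformation $c_{x\dn}\to(-1)^xc^\dagger_{x\dn}$ reverses the sign of $U$.
The correlation at coupling $-U$ is therefore $\frac12$ minus \eqref{eq:main}.

\subsection{Limiting cases}

We close with two checks, which are not part of the proof.

\paragraph{Weak coupling.}
As $U\to0$ we have $d\to\frac14$ and $\mathcal K\to\frac12$.
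So \eqref{eq:main} tends to $\frac14$, as it should for independent spin species.

\paragraph{Strong coupling.}
Expanding the Bessel functions gives
$\varepsilon=-4\ln2/U+9\zeta(3)/U^3+O(U^{-5})$ and $\mathcal K=4\ln2/U^2+O(U^{-4})$.
Then \eqref{eq:C} becomes
\begin{equation}\label{eq:strong}
\frac14-\ln2+\frac{9\zeta(3)}{2U^2}+O(U^{-4}).
\end{equation}
On the other hand, let $c_r=\vev{S_x\cdot S_{x+r}}$ in the Heisenberg chain.
In second-order perturbation theory, a virtual hop on the bond $(x,x+1)$ adds
$6(\frac14-c_1)/U^2$ to $\vev{C_x}$. Each of the two adjacent bonds adds $(c_2-c_1)/U^2$.
With $c_1=\frac14-\ln2$ and Takahashi's value $c_2=\frac14-4\ln2+\frac94\zeta(3)$ \cite{Tak},
the total agrees with \eqref{eq:strong}.

\end{document}
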